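\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of a theorem of Friedlander and Iwaniec]
{A short proof of the Friedlander--Iwaniec theorem on $L(1,\chi)$ and a real zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a real primitive character of conductor $D$. Friedlander and Iwaniec used the Deuring--Heilbronn phenomenon to show that a real zero $\beta$ of $L(s,\chi)$ with $1-\beta\ll(\log D)^{-3}\log\log D$ forces $L(1,\chi)\ll1/\log D$. We give a proof of about one page. It uses only partial summation, Mertens' product bound, and the exponential series applied to the Euler product of $\zeta(s)L(s,\chi)$. It also gives a sharper form of their quantitative estimate.
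\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\chi$ is a real primitive character of conductor $D\ge3$, and $\beta<1$ is a real zero of $L(s,\chi)$. We put
\[
\eta=\frac1{(1-\beta)\log D}.
\]
Implied constants are absolute unless a subscript indicates otherwise.

For $\eta\ge3$, the mean value theorem gives the classical bound $L(1,\chi)\ll(1-\beta)(\log D)^2$. The main theorem of Friedlander and Iwaniec \cite[Theorem 2]{FI} goes beyond this bound.

\begin{thmA}
Let $A>0$. If $1-\beta\le A(\log D)^{-3}\log\log D$, then $L(1,\chi)\ll_A1/\log D$.
\end{thmA}

They deduce it from the estimate \cite[(4.1)]{FI}
\begin{equation}\label{FI}
L(1,\chi)\ll(1-\beta)\frac{(\log D)^2}{\log\eta}\qquad(\eta\ge3).
\end{equation}

\subsection*{Known proofs}
I know of three routes to Theorem A.

\smallskip
(a) \emph{Zero repulsion.} The proof in \cite{FI} uses contour integration to reduce the problem to the scarcity of small primes with $\chi(p)=1$. It then quotes Heath-Brown \cite[Lemma 3]{HB}. That lemma rests on the Deuring--Heilbronn phenomenon and on a count of zeros in small discs.

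\smallskip
(b) \emph{Counting products of primes.} Tao and Ter\"av\"ainen \cite[Proposition 3.5]{TT} sharpened Heath-Brown's lemma without zero repulsion; see also \cite{MM}. Their result can be substituted into (a). Its proof uses an asymptotic formula for $\sum_{n\le x}(1*\chi)(n)/n$, Siegel's theorem, and an estimate for $L'/L(1,\chi)$ from the theory of the zero-free region. It then treats the primes range by range, counting products of $m$ primes in the $m$th range.

\smallskip
(c) \emph{Excluding the zero.} In October 2026 OpenAI \cite{O} showed that $\eta\ll1$. Hence the hypothesis of Theorem A holds for only finitely many $D$. Expositions and simplifications are due to Banks \cite{Ba}, Kerr \cite{K}, Guo \cite{Gu} and Granville \cite{Gr}; the last two build on work of Green, van Dijk and others. These proofs combine an analytic estimate with an algebraic argument. The latter requires auxiliary polynomials or a determinant, a nonvanishing lemma, divisibility coming from Frobenius, and a height bound.

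\subsection*{What is new}
We give a direct proof of the following statement, from which Theorem A follows by a choice of $k$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every integer $k\ge1$ with $k!\le c\min(\eta,D)$,
\[
L(1,\chi)\ll(1-\beta)\Bigl(\frac{\log D}{k}\Bigr)^2 .
\]
\end{theorem}

Another choice of $k$ gives a sharper form of \eqref{FI}.

\begin{corollary}\label{cor}
If $\eta\ge3$, then
\[
L(1,\chi)\ll(1-\beta)(\log D)^2\Bigl(\frac{\log\log\eta}{\log\eta}\Bigr)^2 .
\]
\end{corollary}

The novelty lies in the proof. The statements themselves follow from the much stronger theorem in (c), and they can also be extracted from (b).

Our proof uses no information about zeros except the equation $L(\beta,\chi)=0$. For Theorem A it needs no contour integral, no estimate for $L'/L$, no quantitative lower bound for $L(1,\chi)$, and no auxiliary polynomial. The only estimate it quotes is Mertens' bound \cite[Theorem 2.7]{MV}
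\begin{equation}\label{mertens}
\prod_{p\le y}(1-1/p)^{-1}\ll\log y\qquad(y\ge2).
\end{equation}
The zero repulsion in (a), the counting in (b) and the algebra in (c) are each replaced by Lemma~\ref{euler}, whose proof takes a few lines.

Lemma~\ref{trunc} is classical, as is the idea of evaluating such a formula at $\beta$; see Goldfeld \cite{Go} and Pintz \cite{P}. Splitting the Euler product at an intermediate point is as in \cite{FI}. The use of products of $k$ primes above $X^{1/k}$ to reach beyond $X$ comes from \cite{TT}. Our simplification is to work with the complete Dirichlet series at one point to the right of $1$. There the Euler product is exact, and the exponential series does all the counting.

\section{Proof of Theorem \ref{main} and Theorem A}

Let $\lambda(n)=\sum_{d\mid n}\chi(d)$ and $Z(s)=\zeta(s)L(s,\chi)$. For $\operatorname{Re}s>1$ the Euler product reads
\[
Z(s)=\sum_{n\ge1}\frac{\lambda(n)}{n^s}=\exp\Bigl(\sum_{n\ge2}\frac{b(n)}{n^s}\Bigr),
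\qquad b(n)=(1+\chi(n))\frac{\Lambda(n)}{\log n}\ge0 .
\]
In particular $\lambda(n)\ge0$. Put
\[
X=D^9,\qquad \sigma=1+\frac1{\log X},\qquad T=\sum_{n>X}\frac{\lambda(n)}{n^\sigma},
\]
and note that $Z(\sigma)\ge1$.

\begin{lemma}\label{trunc}
For real $s\ne1$ with $2/3\le s\le2$,
\[
Z(s)=\sum_{n\le X}\frac{\lambda(n)}{n^s}+L(1,\chi)\frac{X^{1-s}}{s-1}+O\Bigl(\frac1D\Bigr).
\]
\end{lemma}

\begin{proof}
For $x\ge1$ let
\[
E(x)=\sum_{n\le x}\lambda(n)-xL(1,\chi)
=\sum_{d\ge1}\chi(d)\Bigl(\Bigl\lfloor\frac xd\Bigr\rfloor-\frac xd\Bigr).
\]
The terms with $d\le w$ contribute at most $w$ in absolute value. Both $\lfloor x/d\rfloor$ and $x/d$ decrease to $0$, and sums of $\chi$ over intervals are bounded by $D$. By Abel's inequality, the terms with $d>w$ therefore contribute at most $2Dx/w$. Taking $w=\sqrt{Dx}$ gives $|E(x)|\le3\sqrt{Dx}$.

Partial summation gives
\[
Z(s)-\sum_{n\le X}\frac{\lambda(n)}{n^s}-L(1,\chi)\frac{X^{1-s}}{s-1}
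=-\frac{E(X)}{X^s}+s\int_X^\infty\frac{E(x)}{x^{s+1}}\,dx
\]
for $\operatorname{Re}s>1$, and hence for $\operatorname{Re}s>1/2$ by analytic continuation. In the stated range the right side is $\ll D^{1/2}X^{-1/6}=1/D$.
\end{proof}

\begin{lemma}\label{euler}
Let $k\ge1$ be an integer with $2^k\le X$. If $T<Z(\sigma)/(e\,k!)$, then
\[
Z(\sigma)\ll\Bigl(\frac{\log X}{k}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Put $y=X^{1/k}\ge2$ and
\[
U(s)=\sum_{2\le n\le y}\frac{b(n)}{n^s},\qquad V(s)=\sum_{n>y}\frac{b(n)}{n^s},
\qquad\text{so that}\qquad
Z(s)=\sum_{j\ge0}e^{U(s)}\frac{V(s)^j}{j!}.
\]
Each term of the last sum is a Dirichlet series with nonnegative coefficients. Those with $j\ge k$ are supported on integers $n>y^k=X$. Hence, with $u=U(\sigma)$ and $v=V(\sigma)$,
\[
T\ge e^u\sum_{j\ge k}\frac{v^j}{j!}.
\]
If $v\ge1$, the binomial theorem gives $v^j\ge\binom jk(v-1)^{j-k}$, and so
\[
T\ge\frac{e^u}{k!}\sum_{j\ge k}\frac{(v-1)^{j-k}}{(j-k)!}
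=\frac{e^{u+v-1}}{k!}=\frac{Z(\sigma)}{e\,k!},
\]
contrary to the hypothesis. Thus $v<1$, and \eqref{mertens} gives
\[
Z(\sigma)<e^{1+u}\le e\prod_{p\le y}(1-1/p)^{-2}\ll(\log y)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We shall take $c\le1/3$, so we may assume that $\eta\ge3$. Then $\beta>2/3$. Apply Lemma~\ref{trunc} at $s=\beta$, where $Z(\beta)=0$. Since $n^{-\beta}\le eX^{1-\beta}n^{-\sigma}$ for $n\le X$, we get
\begin{equation}\label{zero}
\frac{L(1,\chi)}{1-\beta}\le eZ(\sigma)+O(1/D)\ll Z(\sigma).
\end{equation}
Next apply Lemma~\ref{trunc} at $s=\sigma$. By \eqref{zero},
\begin{equation}\label{tail}
T=e^{-1}L(1,\chi)\log X+O(1/D)\le\frac{C\,Z(\sigma)}{\min(\eta,D)}
\end{equation}
for an absolute constant $C\ge1$.

Take $c=1/(3C)$. If $k!\le c\min(\eta,D)$, then $T\le Z(\sigma)/(3\,k!)$ and $2^k\le2\,k!\le X$. Lemma~\ref{euler} gives $Z(\sigma)\ll(\log D)^2/k^2$, and \eqref{zero} completes the proof.
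\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $D$ is large in terms of $A$, since finitely many characters affect only the implied constant. Then $\min(\eta,D)\ge\log D$. Take $k=\lceil\sqrt{\log\log D}\,\rceil$. Since $\log k!\le k\log k=o(\log\log D)$, we have $k!\le c\log D$. Theorem~\ref{main} now gives
\[
L(1,\chi)\ll(1-\beta)\frac{(\log D)^2}{\log\log D}\le\frac A{\log D}.\qedhere
\]
\end{proof}

\section{The quantitative form}

To cover every $\eta\ge3$ we also use the bound $L(1,\chi)\gg D^{-1/2}$, which follows from Dirichlet's class number formula \cite[Chapter 6]{Da}.

\begin{proof}[Proof of Corollary \ref{cor}]
Inequality \eqref{zero} holds whenever $\eta\ge3$, and $Z(\sigma)\le\zeta(\sigma)^2\ll(\log D)^2$. Hence $L(1,\chi)\ll(1-\beta)(\log D)^2$, which settles the case of bounded $\eta$. Together with Dirichlet's bound it also gives $\eta\ll D^{1/2}\log D$, so that $\min(\eta,D)\gg\eta$.

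For large $\eta$ take $k=\lfloor\log\eta/(2\log\log\eta)\rfloor$. Then $k!\le k^k\le\sqrt\eta\le c\min(\eta,D)$, and Theorem~\ref{main} gives the result.
\end{proof}

Since $(\log\log\eta)^2\ll\log\eta$, Corollary~\ref{cor} contains \eqref{FI}.

\begin{remark}
Neither lemma involves a zero. Lemma~\ref{euler}, the equality in \eqref{tail} and Dirichlet's bound show that every $\chi$ satisfies
\[
\sum_{n\le D}\frac{\lambda(n)}n\le eZ(\sigma)\ll\Bigl(\frac{\log D}k\Bigr)^2+k!\,L(1,\chi)\log D
\]
for every integer $k$ with $1\le k\le\log D$.

Lemma~\ref{euler} also has a probabilistic reading. Under the weights $\lambda(n)n^{-\sigma}/Z(\sigma)$, the variable $\log n$ has a compound Poisson law, as Khinchin observed in the case of $\zeta(s)$. The lemma is a form of the classical principle that such a law cannot have tails much thinner than Poisson tails; compare \cite[\S26]{S}.
\end{remark}

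\appendix
\section{The conditional result of Friedlander and Iwaniec}

Nothing above depends on this appendix. Friedlander and Iwaniec complement Theorem A with a conditional result \cite[Theorem 3]{FI}: \emph{if $\beta>3/4$ is the only zero of $L(s,\chi)$ in $\operatorname{Re}s>3/4$, counted with multiplicity, then}
\[
L(1,\chi)\asymp\min\{1,(1-\beta)\log\log D\}\,\exp\Bigl(\sum_{p\le\log D}\frac{\chi(p)}p\Bigr).
\]
They prove it with the explicit formula. For completeness we note that Littlewood's classical three-circles argument (see \cite[\S14.2]{Ti}) also gives it quickly.

We may take $D$ large. Put $h=1/\log\log D$ and $G(s)=L(s,\chi)/(s-\beta)$. The function $G$ is entire and has no zero in $|s-2|<5/4$. It satisfies $G(2)\gg1$. Also $G(s)\ll D$ on the circle $|s-2|=3/2$, and hence inside it. The Borel--Carath\'eodory theorem gives
\[
G'/G\ll\log D=e^{1/h}\qquad\text{on }|s-2|=9/8 .
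\]
On $|s-2|=1-h$ we have $|s-\beta|\ge h$, so the Dirichlet series for $L'/L$ gives $G'/G\ll1/h$. By Hadamard's three-circles theorem, $G'/G\ll h^{-1}(e^{1/h})^{O(h)}\ll1/h$ for $|s-2|\le1$. Integrating over $[1,1+h]$ gives $G(1)\asymp G(1+h)$, that is,
\[
L(1,\chi)\asymp\frac{1-\beta}{1-\beta+h}\,L(1+h,\chi).
\]
Finally, Mertens' estimates give $\sum_{p\le e^{1/h}}(1-p^{-h})/p\ll1$ and $\sum_{p>e^{1/h}}p^{-1-h}\ll1$. Therefore $\log L(1+h,\chi)=\sum_{p\le\log D}\chi(p)/p+O(1)$, and the result follows.

\end{document}
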